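# Föllmer–Schweizer decomposition and optimal discrete-time hedging of square integrable payoffs in exponential Lévy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quadratic hedging of a European payoff $g(S_T)$ in an exponential Lévy model. First, we obtain the Föllmer–Schweizer decomposition in closed form assuming only that $S_T$ and $g(S_T)$ are square integrable. The minimal martingale measure may be signed. Secondly, we consider pure jump models with $\alpha$-stable-like small jumps, $0<\alpha<2$. For every square integrable payoff we find the exact order of the least $L_2$-error with which the local risk-minimizing strategy can be followed using $n$ trades on average. For $\alpha\in(1,2)$ this order is $n^{-1/\alpha}$, unless the strategy is buy-and-hold. With a Brownian component, no rate holds for all payoffs. Finally, for $\alpha\in(1,2)$ we show that discretization with jump correction has the sharp rate $n^{-1/\alpha}$ in weighted BMO for all bounded or Hölder payoffs.

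## 1. Introduction

Hedging a European option in an exponential Lévy market raises two questions: what the strategy is, and how much is lost by trading only finitely often. Thuan [T1] answered the first when the minimal martingale measure is a probability measure. For the second, he gave upper bounds for bounded and Hölder payoffs. This article treats both questions for every square integrable payoff.

Fix $T\in(0,\infty)$. Let $X$ be a Lévy process on $[0,T]$ with Brownian coefficient $\sigma\ge0$ and Lévy measure $\nu$, equipped with its augmented natural filtration $(\mathcal F_t)$. Throughout, $X$ is not deterministic and the price $S=e^X$ is square integrable. Let $W$ be the Brownian motion and $\widetilde N$ the compensated jump measure of $X$. Then, for some $b\in\mathbb R$,
$$dS_t=S_{t-}(b\,dt+dM_t),\qquad M_t=\sigma W_t+\int_0^t\!\!\int(e^x-1)\widetilde N(dv,dx).$$
We put $\kappa=\sigma^2+\int(e^x-1)^2\nu(dx)\in(0,\infty)$ and $\lambda=b/\kappa$.

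### 1.1. Explicit Föllmer–Schweizer (FS) decomposition

A predictable process $\xi$ is *admissible* if $\mathbb E\int_0^T\xi_t^2S_{t-}^2dt<\infty$. By [MS], each $H\in L_2$ has a unique FS decomposition
$$H=H_0+\int_0^T\vartheta^H_t\,dS_t+L^H_T .$$
Here $H_0\in\mathbb R$, $\vartheta^H$ is admissible, and $L^H$ is a square integrable martingale that starts at zero and is orthogonal to $M$. The integrand $\vartheta^H$ is the *local risk-minimizing* (LRM) strategy.

Define square integrable martingales $D$ and $J$ by
$$D_t=1-\lambda\int_0^tD_{v-}\,dM_v,\qquad J_t=\int_0^t(D_{v-}-\lambda J_{v-})\,dM_v .$$
Thus $D_T$ is the density of the minimal martingale measure. It may vanish or be negative.

**Theorem 1.1.** *Let $g$ be a Borel function with $H=g(S_T)\in L_2$, and set $G^*(t,y)=\mathbb E[D_{T-t}\,g(yS_{T-t})]$.*

1. *One has $H_0=\mathbb E[D_TH]$ and, for $\mathbb P\otimes dt$-a.e. $(\omega,t)$,*
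$$\vartheta^H_t=\frac1\kappa\Big(\sigma^2\partial_yG^*(t,S_{t-})+\int\frac{G^*(t,e^xS_{t-})-G^*(t,S_{t-})}{S_{t-}}(e^x-1)\,\nu(dx)\Big),\tag{1.1}$$
*where the first term is omitted if $\sigma=0$. Equivalently,*
$$\vartheta^H_t=\frac{\mathbb E[J_{T-t}\,g(yS_{T-t})]}{\kappa\,(T-t)\,y}\bigg|_{y=S_{t-}}.\tag{1.2}$$
*All terms are well defined at almost every point where they are evaluated.*
2. *There is an adapted càdlàg process $\tilde\vartheta$ on $[0,T)$ such that $\tilde\vartheta_-=\vartheta^H$ a.e. and $D\tilde\vartheta S$ is a martingale.*

Formula (1.1) is that of [T1, Theorem 1.1], where it is proved under three more hypotheses:

- $D>0$;
- $\mathbb E[D_TH^2]<\infty$;
- $\mathbb E[D_t|g(yS_t)|]<\infty$ for all $t$ and $y$.

The first fails whenever $b>0$ and the upward jumps are unbounded. It therefore excludes the Merton, NIG and CGMY models with a positive risk premium. Positivity of $D$ is also assumed in [AS] and in the recent work [A]. Signed densities are allowed in [HKK, GOR], for payoffs that are integral transforms of finite measures. We start, as these two papers do, from exponential payoffs, and then pass to the closure. Formula (1.2) is of Bismut type and contains no derivative of $G^*$.

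### 1.2. Discrete-time hedging along stopping times

A *simple strategy* is an admissible process $\xi=\sum_{i\ge0}\xi_i\mathbf 1_{(\tau_i,\tau_{i+1}]}$, where $0=\tau_0\le\tau_1\le\dots\le T$ are stopping times and $\xi_i$ is $\mathcal F_{\tau_i}$-measurable. Its number of trades is $\mathcal N=\#\{i:\tau_i<T\}$. The least discretization error is
$$e_n(H)=\inf\Big\{\Big\|\int_0^T(\vartheta^H_t-\xi_t)\,dS_t\Big\|_2:\ \xi\text{ simple},\ \mathbb E\mathcal N\le n\Big\},\qquad n\ge1 .$$

For $\alpha\in(0,2)$ we use two conditions on the small jumps.

- **(U$_\alpha$)** $\sup_{0<r\le1}r^\alpha\nu(|x|>r)<\infty$.
- **(L$_\alpha$)** For some $c,r_0>0$, one has $\nu(dx)\ge c|x|^{-1-\alpha}dx$ on $(0,r_0)$ or on $(-r_0,0)$.

Both hold for the $\alpha$-stable-like measures of [T1], which include the CGMY measures with $Y=\alpha$ and the NIG measures ($\alpha=1$). Put
$$\mathfrak b(z)=\int_{1/z<|x|\le1}x\,\nu(dx),\qquad B(z)=1+|\mathfrak b(z)|,\qquad
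\varepsilon_n=\begin{cases}n^{-1/\alpha},&1<\alpha\le2,\\ B(n)/n,&\alpha=1,\\ 1/n,&0<\alpha<1.\end{cases}$$

**Theorem 1.2.** *Assume $\sigma=0$, (U$_\alpha$) and (L$_\alpha$) for some $\alpha\in(0,2)$. Let $H=g(S_T)\in L_2$.*

1. *One has $e_n(H)\le C\|H\|_2\,\varepsilon_n$ for all $n$, where $C$ depends only on the model and $T$.*
2. *If $\tilde\vartheta$ is not constant, then $e_n(H)\asymp\varepsilon_n$, with one exception. If $\alpha<1$ and $\tilde\vartheta-\tilde\vartheta_0$ is the sum of its jumps, then $e_n(H)\asymp n^{-1/\alpha}$.*

A constant strategy has $e_n(H)=0$, so the order of $e_n(H)$ is determined for every payoff. For $\alpha=1$ it ranges from $1/n$ (for example NIG) to $(\log n)/n$ (for example one-sided jumps).

With deterministic dates and a martingale price, the rate is at best $n^{-1/2}$ [GGL]. Rosenbaum and Tankov [RT] obtained $n^{-1/\alpha}$, with exact constants, for hitting-time rules. They assume $\alpha\in(1,2)$, a local martingale price, and regularity and integrability of the integrand, and their optimality is within those rules. Theorem 1.2 gives no constants. It does, however, allow a drift and all $\alpha\in(0,2)$, it needs no regularity of $g$, and its lower bound covers all simple strategies. Our upper bound uses hitting times, as in [F, RT]. Our lower bound applies Itô's formula to a function of the tracking error, in the spirit of [F].

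The hypothesis $\sigma=0$ cannot be dropped.

**Proposition 1.3.** *If $\sigma>0$, then for every positive sequence $a_n\to0$ there is $H=g(S_T)\in L_2$ with $\limsup_n e_n(H)/a_n=\infty$.*

For deterministic dates in the Black–Scholes model, slow convergence was found by Hujo [Hu].

### 1.3. Discretization with jump correction

We recall the scheme of [T1, T2]. Take a deterministic net $\tau=(t_i)$, $\varepsilon>0$ and $\mu\in[0,\frac12)$. Put $\xi=\sum_i\tilde\vartheta_{t_{i-1}}\mathbf 1_{(t_{i-1},t_i]}$. The error of the scheme is
$$E_t(\tau,\varepsilon,\mu)=\int_0^t(\tilde\vartheta_{v-}-\xi_v)\,dS_v-\sum_{v\le t,\ v<T}(\tilde\vartheta_{v-}-\xi_v)\Delta S_v\,\mathbf 1_{\{|\Delta S_v|>\varepsilon(T-v)^\mu S_{v-}\}}.$$
The times at which the indicator equals one are the *correction dates*. A correction uses the jump that it corrects, so this scheme is not a simple strategy. The net $\tau_n^\theta$ has knots $t_i=T-T(1-i/n)^{1/\theta}$.

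For $\eta\in[0,1]$, write $g\in C^{0,\eta}$ if $g$ is Borel and $|g(x)-g(y)|\le C|x-y|^\eta$. Thus $C^{0,0}$ consists of the bounded Borel functions. Set
$$\Upsilon_t=S_t\sup_{v\le t}S_v^{\eta-1},\qquad \Phi_t=\Upsilon_t+\sup_{v\le t}|\Delta\Upsilon_v|.$$
Let $\|Y\|_{\mathrm{BMO}^\Phi_2}$ be the least $c$ such that $\mathbb E[|Y_T-Y_{\varrho-}|^2\mid\mathcal F_\varrho]\le c^2\Phi_\varrho^2$ for all stopping times $\varrho\le T$.

**Theorem 1.4.** *Let $g\in C^{0,\eta}$. Assume either that $\alpha\in(0,2)$, $\sigma=0$ and (U$_\alpha$) holds, or that $\alpha=2$ and $\eta>0$. Let $0<\theta<\eta$ if $\eta>0$, and $0<\theta<\min\{1,\frac2\alpha-1\}$ if $\eta=0$.*

1. *The error $E=E(\tau_n^\theta,\varepsilon_n,\frac{1-\theta}2)$ satisfies $\|E\|_{\mathrm{BMO}^\Phi_2}\le C\varepsilon_n$. The expected number of correction dates is at most $Cn$.*
2. *If $S_T\in L_p$ with $2\le p<\infty$, then also $\|\sup_t|E_t|\|_p\le C\varepsilon_n$.*
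3. *Suppose that $\alpha\in(1,2)$, (L$_\alpha$) holds and $\tilde\vartheta$ is not constant. Then there is $c>0$ such that $\|E(\tau,\varepsilon,\mu)\|_{\mathrm{BMO}^\Phi_2}\ge cn^{-1/\alpha}$ whenever the expected number of correction dates is at most $n$.*

For bounded payoffs and $\alpha\in(1,2)$, the arXiv versions of [T1, T2] give the rate $n^{-\frac1\alpha[1-\frac1\alpha(\alpha-1)^2]+\delta}$, $\delta>0$, for $\alpha$-stable-like $\nu$. Moreover, [T1] needs $D>0$, a third moment of $S$, and further conditions to return to the measure $\mathbb P$. Theorem 1.4 removes the loss in the exponent, and its upper bounds need none of these conditions.

### 1.4. Structure of the article

Section 2 collects notation and two tools. Theorem 1.1 is proved in Section 3. Section 4 describes the local behavior of the LRM strategy. It is used in Section 5 to prove Theorem 1.2, after which we prove Proposition 1.3. Section 6 proves Theorem 1.4. Appendix A contains a smoothing estimate.

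## 2. Preliminaries

### 2.1. General notations

We write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$, and $\|\cdot\|_p$ for the norm of $L_p(\mathbb P)$. The letters $c,C$ denote positive constants that may change from line to line. The relation $\asymp$ means equality up to such constants. For processes, "a.e." refers to $\mathbb P\otimes dt$.

Under (U$_1$), summing over dyadic shells gives
$$|\mathfrak b(z)-\mathfrak b(z')|\le C(1+|\log(z/z')|).\tag{2.1}$$
Hence $|B(L/\varepsilon_n)-B(n)|\le C(1+|\log L|+\log B(n))$ for $L>0$. Since $B\ge1$ and $C\log B\le B/2+C'$, we obtain
$$\frac c{1+|\log L|}\le\frac{B(L/\varepsilon_n)}{B(n)}\le C(1+|\log L|).\tag{2.2}$$

### 2.2. Stochastic integrals

Let $\mathbb H=L_2(\sigma^2\delta_0+\nu)$, with norm $\|\cdot\|$ and bilinear pairing $\langle\cdot,\cdot\rangle$. Define $k\in\mathbb H$ by $k(0)=1$ and $k(x)=e^x-1$ for $x\ne0$. For a function $h$, let $\nabla h(y)$ be the map equal to $h(y+x)-h(y)$ at $x\neq0$ and to $h'(y)$ at $x=0$. The value at $0$ is ignored if $\sigma=0$.

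For a predictable $\mathbb H$-valued $\psi$ with $\mathbb E\int\|\psi_t\|^2dt<\infty$, put
$$I_t(\psi)=\int_0^t\sigma\psi_v(0)\,dW_v+\int_0^t\!\!\int\psi_v(x)\widetilde N(dv,dx),\qquad I^*_t(\psi)=I_t(\psi)+\lambda\int_0^t\langle\psi_v,k\rangle\,dv .$$
Then $M=I(k)$, $\kappa=\|k\|^2$ and $\int\xi\,dS=I^*(\xi S_-k)$. The next estimate is standard; compare [MS].

**Lemma 2.1.** *Let $V_t=V_a+I_t^*(\psi)-I_a^*(\psi)$ on $[a,u]$, with $V_a\in L_2(\mathcal F_a)$. Then*
$$\mathbb E_a\sup_{a\le t\le u}V_t^2\ \asymp\ V_a^2+\mathbb E_a\int_a^u\|\psi_t\|^2dt\ \asymp\ \mathbb E_aV_u^2 .$$

*Proof.* The inequalities of Doob and Cauchy–Schwarz bound the first quantity by the second. The third is at most the first. With $c=2\lambda^2\kappa$, the drift of $e^{ct}V_t^2$ is
$$e^{ct}\big(cV_t^2+2\lambda V_t\langle\psi_t,k\rangle+\|\psi_t\|^2\big)\ge\tfrac12\|\psi_t\|^2.$$
Its local martingale part has an integrable supremum. So the second quantity is bounded by the third. ∎

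In particular, for admissible $\xi$,
$$\Big\|\int_0^T\xi\,dS\Big\|_2^2\asymp\mathbb E\int_0^T\xi_t^2S_t^2\,dt.\tag{2.3}$$
Itô's isometry and Gronwall's lemma give $\mathbb E(D_r-1)^2+\mathbb EJ_r^2\le Cr$ for $r\le T$. By the product rule, $DS$ is a martingale.

### 2.3. The Mecke formula

For Borel functions $h,w\ge0$ with $w(0)=0$, the Mecke formula [LP, Theorem 4.1] reads
$$t\int\mathbb Eh(X_t+x)\,w(x)\,\nu(dx)=\mathbb E\Big[h(X_t)\sum_{v\le t}w(\Delta X_v)\Big].\tag{2.4}$$
It holds for every Lévy process and its Lévy measure. Taking for $h$ the indicator of a null set gives
$$\mathbb P_{X_t}*\nu\ll\mathbb P_{X_t},\qquad t>0.\tag{2.5}$$

## 3. Closed form for the local risk-minimizing strategy

### 3.1. A representation with explicit integrands

Let $P_rh(y)=\mathbb Eh(y+X_r)$ and $P_r^*h(y)=\mathbb E[D_rh(y+X_r)]$. Expectations of $h(y+X_r)$ against $D_r$ or $J_r$ are set to $0$ if $P_rh^2(y)=\infty$.

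**Proposition 3.1.** *Let $u\in(0,T]$ and $h(X_u)\in L_2$.*

1. *The process $P^*_{u-t}h(X_t)$, $t\in[0,u]$, has a modification of the form $P_u^*h(0)+I^*(\psi)$, where $\psi_t=\nabla P^*_{u-t}h(X_{t-})$ a.e. and $\mathbb E\int_0^u\|\psi_t\|^2dt\le C\,\mathbb Eh(X_u)^2$.*
2. *Let $t\in(0,u)$ and $r=u-t$. For $\mathbb P_{X_t}$-a.e. $y$,*
$$\|\nabla P_r^*h(y)\|^2\le\frac Cr\,P_rh^2(y),\qquad \langle\nabla P_r^*h(y),k\rangle=\frac1r\,\mathbb E[J_rh(y+X_r)].\tag{3.1}$$

*Proof.* **Step 1: trigonometric polynomials.** Let $\mathbb Ee^{izX_r}=e^{-r\phi(z)}$. Put $k_z=\nabla e^{iz\cdot}(0)$ and $\phi^*(z)=\phi(z)+\lambda\langle k_z,k\rangle$. By Itô's formula,
$$de^{izX}=e^{izX_-}\big(-\phi(z)\,dt+dI(k_z)\big).$$
The product rule shows that $d(r)=\mathbb E[D_re^{izX_r}]$ and $j(r)=\mathbb E[J_re^{izX_r}]$ satisfy $d'=-\phi^*(z)d$ and $j'=-\phi^*(z)j+\langle k_z,k\rangle d$. Hence
$$d(r)=e^{-r\phi^*(z)},\qquad j(r)=r\langle k_z,k\rangle e^{-r\phi^*(z)}.\tag{3.2}$$
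Also, $V_t=e^{-(u-t)\phi^*(z)}e^{izX_t}$ satisfies $dV=dI^*(V_-k_z)$. By linearity and Lemma 2.1, item 1 and the identity in (3.1) hold for real trigonometric polynomials $h$.

For such $h$, fix $y$ and $r$. The integrand for the terminal value $h(y+X_r)$ is $\psi_v=\nabla P^*_{r-v}h(y+X_{v-})$. By (3.2), $\mathbb E[D_v\psi_v]=\nabla P_r^*h(y)$. Therefore
$$r\|\nabla P^*_rh(y)\|^2\le C\,\mathbb E\int_0^r\|\psi_v\|^2dv\le CP_rh^2(y).$$

**Step 2: the derivative when $\sigma>0$.** Let $0<r<u$. Write $X=\sigma W+X^d$ and $D=\mathcal E(-\lambda\sigma W)D^d$, where $\mathcal E$ is the stochastic exponential. The pair $(X^d,D^d)$ is independent of $W$.

The variable $X_u-X^d_r$ is independent of $X_r^d$. It has a density satisfying
$$p(x)\ge c\exp\big(-(|x|+K)^2/(2\sigma^2u)\big)$$
for some $K$. Since $r<u$, it follows that $P_rh^2(y)<\infty$ for every $y$. Moreover,
$$P_r^*h(y)=\int\bar h(x)\,p_r(x-y)\,dx,\qquad \bar h(x)=\mathbb E[D^d_rh(x+X_r^d)],$$
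where $p_r$ is the normal density with mean $-\lambda\sigma^2r$ and variance $\sigma^2r$. We have $\int\bar h^2p\,dx\le C\,\mathbb Eh(X_u)^2$.

As $r<u$, every $y$-derivative of $p_r(\cdot-y)$ is dominated, locally uniformly in $y$, by a function in $L_2(dx/p)$. Thus $P_r^*h$ is smooth, and $h\mapsto(P^*_rh)'(y)$ is continuous on $L_2(\mathbb P_{X_u})$.

**Step 3: closure.** Trigonometric polynomials are dense in $L_2(\mathbb P_{X_u})$. Choose such $h_n$ with $\sum_n\|(h_n-h)(X_u)\|_2^2<\infty$. By Lemma 2.1, the corresponding processes and integrands converge in $L_2$ to some $V=V_0+I^*(\psi)$ and $\psi$, with $V_u=h(X_u)$.

Fix $t<u$. For $\mathbb P_{X_t}$-a.e. $y$ we have $P_r|h_n-h|^2(y)\to0$. At these $y$,
$$P_r^*h_n(y)\to P_r^*h(y),\qquad \mathbb E[J_rh_n(y+X_r)]\to\mathbb E[J_rh(y+X_r)].$$
If $t>0$, then (2.5) and Step 2 give $\nabla P_r^*h_n(y)\to\nabla P_r^*h(y)$ almost everywhere for $\sigma^2\delta_0+\nu$, for $\mathbb P_{X_t}$-a.e. $y$. The inequality of Step 1, applied to $h_n-h_m$, shows that this convergence also holds in $\mathbb H$. This identifies $V$ and $\psi$ and proves (3.1). ∎

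### 3.2. Proof of Theorem 1.1

Put $f(x)=g(e^x)$ and $F(t,\cdot)=P^*_{T-t}f$, so that $G^*(t,e^x)=F(t,x)$. Proposition 3.1 gives $H=\mathbb E[D_TH]+I_T^*(\psi)$ with $\psi_t=\nabla F(t,X_{t-})$. Define
$$\vartheta=\frac{\langle\psi,k\rangle}{\kappa S_-},\qquad L=I(\psi-\vartheta S_-k).$$
Then $\vartheta$ is admissible and $\langle\psi-\vartheta S_-k,k\rangle=0$. So $L$ is orthogonal to $M$, and $I^*(\psi)=\int\vartheta\,dS+L$. This is the FS decomposition, and it gives (1.1). Formula (1.2) follows from (3.1).

For item 2, put
$$\Gamma(t,y)=\frac{\mathbb E[J_{T-t}f(y+X_{T-t})]}{\kappa(T-t)}.$$
By the Cauchy–Schwarz inequality,
$$\|\Gamma(t,X_t)\|_2\le C(T-t)^{-1/2}\|H\|_2.\tag{3.3}$$
For $t\le u<T$ we have $\Gamma(t,X_t)=P^*_{u-t}\Gamma(u,\cdot)(X_t)$ a.s. Indeed, this holds for trigonometric polynomials $f$ by (3.2), and both sides depend continuously on $H\in L_2$.

Apply Proposition 3.1 to $h=\Gamma(u,\cdot)$. It shows that $\Gamma(t,X_t)$ has a càdlàg modification $\varphi$ on $[0,T)$ with
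$$\varphi=\varphi_0+I^*(\chi),\qquad \chi_t=\nabla P^*_{u-t}\Gamma(u,\cdot)(X_{t-})\quad\text{a.e. on }[0,u].\tag{3.4}$$
By Lemma 2.1, $\chi$ does not depend on $u$. Independence of the increments gives $\mathbb E_t[D_u\varphi_u]=D_t\varphi_t$. Hence $\tilde\vartheta=\varphi/S$ has the required properties. ∎

From now on we write $s=T-t$. Let $u(t)$ be the point of the form $T-2^{-j}T$ with $s/4\le T-u(t)<s/2$. It takes countably many values, so (3.1) and (3.4) give
$$\|\chi_t\|^2\le Cs^{-1}\,\mathbb E_t\varphi_{u(t)}^2\quad\text{a.e.}\tag{3.5}$$

## 4. Local behavior of the strategy

### 4.1. Setting

In this section the assumptions of Theorem 1.2 hold and $\|H\|_2=1$. We suppose that (L$_\alpha$) holds on $(0,r_0)$. In the other case, reflect the one-sided intervals used below. Decreasing $r_0$, we may assume that $r_0\le1$ and that $\frac12\le1-\lambda k\le2$ on $[-r_0,r_0]\setminus\{0\}$. Fix exponents
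$$\max\{1,\alpha\}<q<q_1<q_2<2.$$

Let $N$ be the jump measure of $X$. Apply Itô's formula to $1/S$, and then the product rule with (3.4). This gives
$$S_{t-}\,d\tilde\vartheta_t=\beta_t\,dt+\int_{|x|\le r_0}G_t(x)\widetilde N(dt,dx)+\int_{|x|>r_0}G_t(x)N(dt,dx),\tag{4.1}$$
where, with a constant $c_0$ coming from the drift of $1/S$,
$$G_t(x)=e^{-x}(\varphi_{t-}+\chi_t(x))-\varphi_{t-},$$
$$\beta_t=\lambda\langle\chi_t,k\rangle+c_0\varphi_{t-}-\int_{|x|>r_0}\chi_t\,d\nu+\int_{|x|\le r_0}(e^{-x}-1)\chi_t\,d\nu .$$
In particular, $|\beta_t|\le C(\|\chi_t\|+|\varphi_{t-}|)$.

### 4.2. Growth near maturity

The exponent $\frac12$ in (3.3) can be lowered if the norm is weakened. This gain is what allows arbitrary payoffs.

**Lemma 4.1.** *There is $\gamma\in(0,\frac12)$, independent of $H$, such that $\|\varphi_t\|_{q_2}\le Cs^{-\gamma}$.*

*Proof.* By (3.3) we may assume $t\ge T/2$. Choose $\bar\alpha\in(1,2)$ with $\bar\alpha\ge\alpha$. For $r\le1$, condition (U$_\alpha$) gives
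$$\int_{|x|\le r}k^2\,d\nu\le Cr^{2-\bar\alpha},\qquad\int_{|x|>r}|k|\,d\nu\le Cr^{1-\bar\alpha}.\tag{4.2}$$
Take $r=(s/T)^{1/\bar\alpha}$, and split $\kappa\varphi_t=\langle\nabla F(t,X_t),k\rangle$ at $|x|=r$.

By (3.1), the part $|x|\le r$ has $L_1$-norm at most $Cs^{-1/2}r^{1-\bar\alpha/2}$.

For the other part put $w(x)=|k(x)|\mathbf 1_{\{|x|>r\}}$. By (2.4) and the Cauchy–Schwarz inequality,
$$\mathbb E\int|F(t,X_t+x)|\,w(x)\,\nu(dx)\le\frac1t\|F(t,X_t)\|_2\Big(t\int w\,d\nu+\sqrt{t\kappa}\Big)\le Cr^{1-\bar\alpha}.$$
The same bound holds for $\mathbb E|F(t,X_t)|\int w\,d\nu$.

Thus $\|\varphi_t\|_1\le Cs^{-(1-1/\bar\alpha)}$, and $1-1/\bar\alpha<\frac12$. Interpolation with (3.3) completes the proof. ∎

### 4.3. Jumps of the strategy

For fixed $t$, put $\rho=s^{1/\alpha}$. Partition $[-r_0,r_0]\setminus\{0\}$ into the sets
$$A_0=\{\rho<|x|\le r_0\},\qquad A_j=\{2^{-j}\rho<|x|\le2^{1-j}\rho,\ |x|\le r_0\},\quad j\ge1.$$
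By (U$_\alpha$), $\nu(A_j)\le Cs^{-1}2^{j\alpha}$. Let $A_j^+=A_j\cap(0,\infty)$.

**Lemma 4.2.** *There are predictable processes $\Psi\ge1$ and $\delta$ such that $\|\Psi_t\|_{q_2}\le Cs^{-\gamma}$ and, a.e.,*
$$|\beta_t|\le C\Psi_t/s,\qquad|\delta_t|\le C\Psi_t/\rho,\tag{4.3}$$
$$\int_{A_j}|G_t|^p\,d\nu\le C_p\,s^{-1}2^{j\alpha}(2^{-j}\Psi_t)^p,\qquad j\ge0,\ 0<p\le q,\tag{4.4}$$
$$\int_{A_j}|G_t(x)-\delta_tx|\,\nu(dx)\le Cs^{-1}2^{j\alpha}4^{-j}\Psi_t,\qquad j\ge1.\tag{4.5}$$
*If $\delta=0$ a.e., then $\tilde\vartheta$ is constant.*

*Proof.* Put $u=u(t)$, $r=u-t\asymp s$, $h=\Gamma(u,\cdot)$ and $y=X_{t-}$. Define
$$\Psi_t=1+(P_r|h|^{q_2}(y))^{1/q_2}+\sqrt r\,(P_rh^2(y))^{1/2}.$$
The bound on $\|\Psi_t\|_{q_2}$ follows from Lemma 4.1 and (3.3).

**Step 1: separating the signed part.** Write $X=X'+X''$, where $X''$ is the sum of the jumps with $|x|>r_0$. Correspondingly $D=D'D''$, and the pairs $(X',D')$ and $(X'',D'')$ are independent.

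The martingale $D'$ is positive and has moments of all orders. By Girsanov's theorem [Sa, Section 33], under $D'_T\cdot\mathbb P$ the process $X'$ is a Lévy process with Lévy measure $\ell=(1-\lambda k)\mathbf 1_{\{|x|\le r_0\}}\nu$. Let $(Q_r)$ be its semigroup. Wherever $P_rh^2<\infty$,
$$P_r^*h=Q_r\tilde h,\qquad\tilde h(x):=\mathbb E[D''_rh(x+X''_r)].$$
Since $\|D_r''-1\|_2\le C\sqrt r$,
$$|\tilde h(x)|\le\mathbb E|h(x+X_r'')|+C\sqrt r\,\big(\mathbb Eh^2(x+X_r'')\big)^{1/2}.$$
Hölder's inequality removes $D'$ at the cost of raising the exponent from $q_1$ to $q_2$. With the inequalities of Minkowski and Jensen, we get
$$(Q_r|\tilde h|^{q_1}(y))^{1/q_1}\le C\Psi_t.\tag{4.6}$$

Put $R=(Q_r|\tilde h|^q)^{1/q}$. Then $|\varphi_{t-}|\le R(y)\le C\Psi_t$. Together with (3.5), this gives the bound on $\beta_t$.

**Step 2: averaging over shifts.** A Poisson variable with mean $m$ has $L_p$-norm at most $C_p(1+m)$. Apply (2.4) to the Lévy process of Step 1, with $w=\mathbf 1_{A_j}$. Hölder's inequality and (4.6) then give
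$$\int_{A_j}\big(R(y)+R(y+x)\big)^q\,\nu(dx)\le C\big(\nu(A_j)+r^{-1}\big)\Psi_t^q\le Cs^{-1}2^{j\alpha}\Psi_t^q.\tag{4.7}$$

**Step 3: expansion.** By (3.4) and (2.5), for $\nu$-a.e. $x$,
$$G_t(x)=e^{-x}Q_r\tilde h(y+x)-Q_r\tilde h(y).$$
So $|G_t(x)|\le C(R(y)+R(y+x))$ for $|x|\le r_0$.

With $\dot Q_r$ from Lemma A.1, put $\delta_t=\dot Q_r\tilde h(y)-Q_r\tilde h(y)$. That lemma and Taylor's formula for $e^{-x}$ give
$$|\delta_t|\le CR(y)/\rho,\qquad |G_t(x)-\delta_tx|\le C(x/\rho)^2\big(R(y)+R(y+x)\big),\quad |x|\le r_0.$$
Now (4.3)–(4.5) follow from (4.7) and Hölder's inequality. By (4.5) and (L$_\alpha$), $\delta_t$ is the limit of $\int_{A_j^+}G_t\,d\nu\big/\int_{A_j^+}x\,d\nu$. Thus $\delta$ can be chosen predictable.

**Step 4: the degenerate case.** Suppose that $\delta=0$ a.e., and fix $t>0$ with $\delta_t=0$ a.s. Then $\dot Q_r\tilde h=Q_r\tilde h$ holds $\mathbb P_{X_t}$-a.e. By (2.5) and (L$_\alpha$), for $\mathbb P_{X_t}$-a.e. $y$ it also holds at $y+x$ for Lebesgue-a.e. $x\in(0,r_0)$.

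Since $dx\le Cx^{1+\alpha}\nu(dx)$ on $(0,r_0)$, estimate (4.7) gives $\int_0^{r_0}R(y+x)\,dx<\infty$. By (A.2), the map $x\mapsto Q_r\tilde h(y+x)$ agrees a.e. on $(0,r_0)$ with the solution of $A'=A$, $A(0)=Q_r\tilde h(y)$.

Put $\Theta(y)=e^{-y}Q_r\tilde h(y)$. We have shown that, for $\mathbb P_{X_t}$-a.e. $y$, one has $\Theta(y+x)=\Theta(y)$ for a.e. $x\in(0,r_0)$. Iteration, using (2.5) and Fubini's theorem, extends this to a.e. $x>0$. Any two such points $y$ therefore have the same value of $\Theta$.

So $\tilde\vartheta_t=\Theta(X_t)$ is deterministic. As $\mathbb E[D_t\varphi_t]=\varphi_0$ and $\mathbb E[D_tS_t]=1$, it equals $\tilde\vartheta_0$. This holds for a.e. $t$, and right-continuity finishes the proof. ∎

### 4.4. The local symbol

For $z\in\mathbb R$ define
$$\Sigma_t(z)=-iz\beta_t+\int\big(1-e^{izG_t(x)}+izG_t(x)\mathbf 1_{\{|x|\le r_0\}}\big)\nu(dx).$$
By (4.1) and Itô's formula,
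$$e^{iz\tilde\vartheta_t}+\int_0^te^{iz\tilde\vartheta_{v-}}\,\Sigma_v(z/S_{v-})\,dv\quad\text{is a local martingale on }[0,T).\tag{4.8}$$

If $\alpha<1$, put $\beta_t^0=\beta_t-\int_{|x|\le r_0}G_t\,d\nu$. By (4.3) and (4.4), $|\beta^0_t|\le C\Psi_t/s$. In this case $\tilde\vartheta-\tilde\vartheta_0$ equals $\int\beta^0S^{-1}dt$ plus the sum of its jumps. So the exception in Theorem 1.2 is the case $\beta^0=0$ a.e.

**Lemma 4.3.** *The following holds a.e., for all $z\neq0$, with $v=|z|\Psi_t$.*

1. *If $\alpha>1$, then $|\Sigma_t(z)|\le C+Cs^{-1}(v+v^\alpha)$.*
2. *If $\alpha<1$, then $|\Sigma_t(z)+iz\beta^0_t|\le C+Cs^{-1}v^\alpha$.*
3. *If $\alpha=1$, then $|\Sigma_t(z)-iz\delta_t\mathfrak b(|z|)|\le C+Cs^{-1}v\,(1+|\log s|+\log\Psi_t)$.*

*Moreover, $\operatorname{Re}\Sigma_t\ge0$ and $\liminf_{z\to\infty}z^{-\alpha}\operatorname{Re}\Sigma_t(z)\ge c|\delta_t|^\alpha$ a.e.*

*Proof.* Let $l\ge0$ be the least integer with $2^l\ge v$. We bound three contributions to $\Sigma_t(z)$.

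- The set $\{|x|>r_0\}$ contributes at most a constant.
- On $A_j$ with $j>l$, use $|1-e^{iw}+iw|\le C|w|^q$. By (4.4), the total is at most $Cs^{-1}v^q2^{l(\alpha-q)}\le Cs^{-1}v^\alpha$.
- On $A_j$ with $j\le l$, consider $|1-e^{izG_t}|$. If $v>1$, bound it by $2$, which gives $Cs^{-1}v^\alpha$ in total. If $v\le1$, then $l=0$, and (4.4) with $p=\alpha\wedge1$ gives $Cs^{-1}v^{\alpha\wedge1}$.

Hence
$$\Big|\Sigma_t(z)+iz\beta_t-iz\sum_{j\le l}\int_{A_j}G_t\,d\nu\Big|\le C+Cs^{-1}(v^\alpha+v^{\alpha\wedge1}).$$

For $\alpha>1$, (4.4) gives $|z|\sum_{j\le l}\int_{A_j}|G_t|\,d\nu\le Cs^{-1}(v+v^\alpha)$. With (4.3), this proves item 1.

For $\alpha<1$, it gives $|z|\sum_{j>l}\int_{A_j}|G_t|\,d\nu\le Cs^{-1}v^\alpha$. This proves item 2.

For $\alpha=1$ we have $\rho=s$, and (4.3)–(4.5) give
$$\sum_{j\le l}\int_{A_j}G_t\,d\nu=\delta_t\big(\mathfrak b(2^l/s)-\mathfrak b(1/s)\big)+O(\Psi_t/s).$$
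If $v>1$, then $2^l\asymp|z|\Psi_t$. By (2.1), the bracket equals $\mathfrak b(|z|)+O(1+|\log s|+\log\Psi_t)$. If $v\le1$, then $|z|\le1$, so both the bracket and $\mathfrak b(|z|)$ vanish. This proves item 3.

Finally, suppose $\delta_t\ne0$. For large $z$, choose $j$ with $\frac12\le2^{-j}\rho z|\delta_t|<1$. On $A_j^+$,
$$1-\cos(zG_t(x))\ge1-\cos\tfrac12-z|G_t(x)-\delta_tx|.$$
By (L$_\alpha$), $\nu(A_j^+)\ge c(z|\delta_t|)^\alpha$. By (4.5), the integral of the last term over $A_j^+$ is $O(z^{\alpha-1})$. This gives the lower limit. ∎

We distinguish four regimes.

| Regime | Condition | $\Lambda(z)$ | $\hat\varepsilon_n$ |
|---|---|---|---|
| R1 | $\alpha>1$ | $z^\alpha$ | $\varepsilon_n$ |
| R2 | $\alpha=1$ | $zB(z)$ | $\varepsilon_n$ |
| R3 | $\alpha<1$, and $\beta^0$ is not a.e. zero | $z$ | $\varepsilon_n$ |
| R4 | $\alpha<1$, and $\beta^0=0$ a.e. | $z^\alpha$ | $n^{-1/\alpha}$ |

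In each regime, using (2.2) in R2,
$$\lim_{L\to0}\ \sup_n\frac{\Lambda(L/\hat\varepsilon_n)}n=0,\qquad\lim_{L\to\infty}\ \inf_n\frac{\Lambda(L/\hat\varepsilon_n)}n=\infty.\tag{4.9}$$

Fix $\mu\in(\gamma,\frac12)$ and put
$$\mathcal K_t=1+s^{-1}(1+|\log s|)\big((s^\mu\Psi_t)^{\alpha\wedge1}+(s^\mu\Psi_t)^q\big).$$

**Corollary 4.4.** *Almost everywhere, for all $z\ge1$ and $w\in\mathbb R$,*
$$|\Sigma_t(wzs^\mu)|\le C(1+w^2)\Lambda(z)\mathcal K_t.\tag{4.10}$$
*Moreover, $\mathbb E\int_0^T\mathcal K_t\,dt\le C$, and $\mathbb E\int_0^{t_1}\mathcal K_t^{q_2/q}dt<\infty$ for $t_1<T$.*

*Proof.* Apply Lemma 4.3 with $v=|w|z\,s^\mu\Psi_t$. This gives (4.10) directly in R1, R3 and R4. In R2 use in addition (4.3) and the bounds
$$B(|w|zs^\mu)\le CB(z)(1+|\log|w||+|\log s|),\qquad\log\Psi_t\le\log^+(s^\mu\Psi_t)+|\log s|.$$
The integrability statements follow from $\|s^\mu\Psi_t\|_{q_2}\le Cs^{\mu-\gamma}$ and $\mu>\gamma$. ∎

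## 5. Discrete-time hedging along stopping times

By homogeneity we keep $\|H\|_2=1$. Since $\hat\varepsilon_n\le\varepsilon_n$, Theorem 1.2 follows from the two bounds $e_n(H)\le C\hat\varepsilon_n$ and, for non-constant $\tilde\vartheta$, $e_n(H)\ge c\hat\varepsilon_n$.

### 5.1. Proof of Theorem 1.2: upper bound

For $z\ge1$, let $\tau_0=0$ and
$$\tau_{i+1}=\inf\big\{t\in(\tau_i,T):\ zs^\mu S_{\tau_i}|\tilde\vartheta_t-\tilde\vartheta_{\tau_i}|>1\ \text{ or }\ |X_t-X_{\tau_i}|>1\big\}\wedge T.$$
The paths are càdlàg on $[0,T)$, so $\tau_i\uparrow T$. Put $\xi=\sum_i\tilde\vartheta_{\tau_i}\mathbf 1_{(\tau_i,\tau_{i+1}]}$. By construction,
$$|\tilde\vartheta_{t-}-\xi_t|S_{t-}\le e\,z^{-1}s^{-\mu}.$$
As $\mu<\frac12$, the strategy $\xi$ is admissible. By (2.3) its error is at most $C/z$.

It remains to count the trades. Let $\omega(y)=1-e^{-y^2/2}=\int(1-e^{iwy})\,\mathfrak g(dw)$, where $\mathfrak g$ is the standard normal law. For $t\in[\tau_i,\tau_{i+1}]$ with $t<T$, put $U^i_t=zs^\mu S_{\tau_i}(\tilde\vartheta_t-\tilde\vartheta_{\tau_i})$. By Itô's formula and (4.1), the drift of $\omega(U^i)$ is
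$$\int e^{iwU^i_{t-}}\,\Sigma_t\big(wzs^\mu S_{\tau_i}/S_{t-}\big)\,\mathfrak g(dw)-\mu s^{-1}U^i_{t-}\,\omega'(U^i_{t-}).$$
Here $y\omega'(y)\ge0$ and $S_{\tau_i}/S_{t-}\le e$. By (4.10), the drift is at most $C\Lambda(z)\mathcal K_t$. Since $\omega\ge0$ and $\omega(0)=0$, localization and Fatou's lemma give
$$\mathbb E\big[\omega(U^i_{\tau_{i+1}})\mathbf 1_{\{\tau_{i+1}<T\}}\big]\le C\Lambda(z)\,\mathbb E\int_{\tau_i}^{\tau_{i+1}}\mathcal K_t\,dt.$$
The generator of $X$ maps $\omega$ to a bounded function. Hence also
$$\mathbb E\,\omega(X_{\tau_{i+1}}-X_{\tau_i})\le C\,\mathbb E(\tau_{i+1}-\tau_i).$$

On $\{\tau_{i+1}<T\}$, at least one of these two values of $\omega$ is at least $\omega(1)$. Summing over $i$ and using Corollary 4.4, we obtain $\mathbb E\mathcal N\le C\Lambda(z)$.

By (4.9), there is a small $L>0$ such that $z=L/\hat\varepsilon_n$ gives $\mathbb E\mathcal N\le n$ whenever $z\ge1$. Then $e_n(H)\le C\hat\varepsilon_n$. For the finitely many remaining $n$, take $\xi=0$. No constant in this argument depends on $H$. ∎

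### 5.2. Proof of Theorem 1.2: lower bound

Assume that $\tilde\vartheta$ is not constant. By Lemma 4.2, $\delta$ is not a.e. zero. Consider predictable sets of the form
$$\mathcal R=\big(A\times(t_0,t_1]\big)\cap\Big\{(\omega,t):\sup_{v<t}|X_v|\le K\Big\},\qquad t_0<t_1<T,\ A\in\mathcal F_{t_0}.$$
Write $\int_{\mathcal R}$ for the integral over $\mathcal R$ with respect to $\mathbb P\otimes dt$. On $\mathcal R$, the quantities $s$ and $S_-$ are bounded above and away from zero. So (4.10) gives
$$|\Sigma_t(z/S_{t-})|\le C\Lambda(z)\mathcal K_t\quad\text{on }\mathcal R,\qquad z\ge1.\tag{5.1}$$

**Step 1.** *There is such a set $\mathcal R$ for which, for all large $z$,*
$$\Big|\int_{\mathcal R}\Sigma_t(z/S_{t-})\Big|\ge c\Lambda(z).\tag{5.2}$$

In R1, R2 and R4, choose $\mathcal R$ with $\int_{\mathcal R}\delta/S_-\neq0$. This is possible because the predictable rectangles generate the predictable $\sigma$-algebra. By Lemma 4.3 and Fatou's lemma, the real part of the integral in (5.2) is at least $cz^\alpha$ for large $z$. This settles R1 and R4.

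In R2, Lemma 4.3(3) and (2.1) also give
$$\int_{\mathcal R}\Sigma_t(z/S_{t-})=iz\,\mathfrak b(z)\int_{\mathcal R}\delta/S_-+O(z).$$
The modulus is therefore at least $z\max\{c,\ c|\mathfrak b(z)|-C\}\ge c'zB(z)$.

In R3, choose $\mathcal R$ with $\int_{\mathcal R}\beta^0/S_-\ne0$. By Lemma 4.3(2), the integral in (5.2) equals $-iz\int_{\mathcal R}\beta^0/S_-+O(z^\alpha)$.

**Step 2.** Let $\xi$ be a simple strategy with $\mathbb E\mathcal N\le n$. Integrate $\mathbf 1_{\mathcal R}e^{-iz\xi}$ against the local martingale (4.8).

The integral against $e^{iz\tilde\vartheta}$ is a sum of at most $\mathcal N$ terms, each of modulus at most $2$. The $dt$-integral is dominated by means of (5.1). So the resulting local martingale has an integrable supremum, and its mean is zero. Hence
$$\Big|\int_{\mathcal R}e^{iz(\tilde\vartheta_{t-}-\xi_t)}\,\Sigma_t(z/S_{t-})\Big|\le2n.\tag{5.3}$$

Let $p'>2$ be the exponent conjugate to $q_2/q$. Then $|1-e^{iy}|^{p'}\le Cy^2$. Combine (5.2) and (5.3), and use (5.1), Hölder's inequality and Corollary 4.4:
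$$c\Lambda(z)\le2n+C\Lambda(z)\Big(z^2\,\mathbb E\int_0^T(\tilde\vartheta_{t-}-\xi_t)^2S_t^2\,dt\Big)^{1/p'}.$$
By (4.9), we can fix a large $L$ such that, for every $n$, the value $z=L/\hat\varepsilon_n$ satisfies (5.2) and $c\Lambda(z)\ge4n$. The expectation is then at least $c\hat\varepsilon_n^2$. By (2.3), $e_n(H)\ge c\hat\varepsilon_n$. ∎

### 5.3. Proof of Proposition 1.3

**Step 1.** *There is $c>0$ such that for every $n$ some $H=f(X_T)$ satisfies $\|H\|_2\le1$ and $e_n(H)\ge c$.*

Let $m=4n$ and $f(y)=m^{-1/2}\sum_{j\le m}\cos(z_jy)$. We take $z_1$ and all ratios $z_{j+1}/z_j$ large. Since $|\mathbb Ee^{izX_T}|\le e^{-\sigma^2Tz^2/2}$, we then have $\|H\|_2\le1$. By (3.2),
$$\varphi_t=\frac1{\kappa\sqrt m}\sum_j\operatorname{Re}\big(\langle k_{z_j},k\rangle\,e^{-s\phi^*(z_j)}e^{iz_jX_t}\big).$$
As $z\to\infty$, dominated convergence gives $\langle k_z,k\rangle/z\to i\sigma^2$ and $\phi^*(z)/z^2\to\sigma^2/2$. Also $(zX_{v/z^2})_{v\le1}$ converges in law to $\sigma W$.

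Put $t_j=T-2z_j^{-2}$, and consider the disjoint intervals $\mathcal I_j=(t_j,t_j+z_j^{-2}]$. For $t=t_j+vz_j^{-2}\in\mathcal I_j$,
$$\frac{\sqrt m}{z_j}\varphi_t=-\frac{\sigma^2}\kappa e^{-\sigma^2(2-v)/2}\sin\big(z_jX_{t_j}+z_j(X_t-X_{t_j})\big)+o(1),$$
uniformly in $v$ and in the sample point. Indeed, the lower frequencies contribute $O(z_i/z_j)$, and the higher ones are exponentially damped. Moreover, $S_t/S_{t_j}\to1$ uniformly on $\mathcal I_j$, in probability.

By compactness in the phase $\theta$,
$$\inf_{\theta,a\in\mathbb R}\int_0^1\big|e^{-\sigma^2(2-v)/2}\sin(\theta+\sigma W_v)-a\big|^2dv>0\quad\text{a.s.}$$
Hence there is $c_1>0$, independent of $m$, such that for a suitable choice of the $z_j$ each event
$$\Big\{\inf_{a\in\mathbb R}\int_{\mathcal I_j}|\varphi_t-aS_t|^2dt\ge c_1/m\Big\}$$
has probability at least $\frac12$.

A simple strategy is constant on all but at most $\mathcal N$ of the intervals $\mathcal I_j$. If $\mathbb E\mathcal N\le n$, then
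$$\mathbb E\int_0^T(\vartheta^H_t-\xi_t)^2S_t^2\,dt\ge\frac{c_1}m\Big(\frac m2-n\Big)=\frac{c_1}4 .$$
Now apply (2.3).

**Step 2.** Each $e_n$ is Lipschitz and absolutely homogeneous on $L_2(\sigma(X_T))$. Merging trading dates gives $e_{2n}(H+H')\le e_n(H)+e_n(H')$.

Suppose that $\sup_ne_n(H)/a_n<\infty$ for every $H$. By Baire's theorem, one of the closed sets $\{H:\sup_ne_n(H)/a_n\le K\}$ contains a ball. It follows that $e_{2n}(H)\le Ca_n\|H\|_2$ for all $n$ and $H$. This contradicts Step 1. ∎

## 6. Discretization with jump correction

### 6.1. Weighted BMO

We use the following known facts. Item 1 is recorded in [T1, Appendix B]. Items 2 and 3 follow from [GN, Appendix A]; see also [T2, Section 2.2].

**Lemma 6.1.** *Let $2\le p<\infty$ and $S_T\in L_p$. Let $Y$ be adapted and càdlàg with $Y_0=0$.*

1. *One has $\mathbb E_a\sup_{t\ge a}\Upsilon_t^p\le C\Upsilon_a^p$ for all $a\in[0,T]$. The same holds for $\Phi$.*
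2. *The norm $\|Y\|_{\mathrm{BMO}_2^\Phi}$ is comparable to the least $c$ such that $|\Delta Y|\le c\Phi$ and $\mathbb E_a|Y_T-Y_a|^2\le c^2\Phi_a^2$ for all $a\in[0,T]$.*
3. *One has $\|\sup_t|Y_t|\|_p\le C\|Y\|_{\mathrm{BMO}^\Phi_2}$.*

Note also that $\Upsilon\vee\Upsilon_-\le\Phi$.

### 6.2. Proof of Theorem 1.4

We split the error into a martingale and a compensator, as in [T1, T2]. The changes are that we work under $\mathbb P$, obtain the growth bound from (1.2), and estimate the compensator more sharply. Put $\mu=(1-\theta)/2$ and $\varepsilon=\varepsilon_n$.

**Step 1: growth.** We claim that, for some $\gamma\in[0,\mu)$,
$$|\varphi_t|\le Cs^{-\gamma}S_t^\eta.\tag{6.1}$$
Since $\mathbb EJ_s=0$, the definition of $\Gamma$ gives
$$|\varphi_t|\le Cs^{-1}S_t^\eta\,\mathbb E\big[|J_s|\,|S_s-1|^\eta\big].$$
If $\eta>0$, the expectation is at most $\|J_s\|_2\|S_s-1\|_2^\eta\le Cs^{(1+\eta)/2}$. So we may take $\gamma=(1-\eta)/2$.

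If $\eta=0$, choose $\bar\alpha\in(1,2)$ with $\bar\alpha\ge\alpha$ and $\theta<2/\bar\alpha-1$. In the integral defining $J_s$, split the jumps of $X$ at $|x|=r:=(s/T)^{1/\bar\alpha}$. By (4.2),
$$\mathbb E|J_s|\le C\big(\sqrt s\,r^{1-\bar\alpha/2}+s\,r^{1-\bar\alpha}\big)\le Cs^{1/\bar\alpha}.$$
So we may take $\gamma=1-1/\bar\alpha$.

On $[t_{i-1},t_i)$ put $Y_t=(\tilde\vartheta_t-\tilde\vartheta_{t_{i-1}})S_t$. There $Y_{t_{i-1}}=0$ and $dY=dI^*(\zeta)$, where $\zeta=\chi-\xi S_-k$. By (6.1) and (3.5),
$$|Y_t|\le Cs^{-\gamma}\Upsilon_t,\qquad\|\zeta_t\|^2\le Cs^{-1-2\gamma}\Upsilon_t^2\quad\text{a.e.}\tag{6.2}$$
Let $\bar t$ be the first knot after $t$. The net satisfies $\bar t-t\le Cs^{2\mu}/n$. Since $\mu>\gamma$, Lemma 6.1(1) gives
$$(T-a)^{2\mu}Y_a^2+\mathbb E_a\int_a^Ts^{2\mu}\|\zeta_t\|^2dt\le C\Upsilon_a^2.\tag{6.3}$$

**Step 2: decomposition.** Let $k^t$ be obtained from $k$ by setting it to zero at those $x\neq0$ where $|k(x)|>\varepsilon s^\mu$. Put $b_t=b-\int_{|k|>\varepsilon s^\mu}k\,d\nu$. Then
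$$E=I\big((Y_{t-}k^t)_t\big)+\int_0^\cdot Y_tb_t\,dt.$$
By (6.2), $|\Delta E_t|\le C\varepsilon s^{\mu-\gamma}\Upsilon_{t-}\le C\varepsilon\Phi_t$.

The expected number of correction dates is
$$\int_0^T\nu(|k|>\varepsilon s^\mu)\,ds\le C(1+\varepsilon^{-\alpha})\le Cn,$$
because $\mu\alpha<1$ and $\varepsilon\ge n^{-1/\alpha}$.

**Step 3: the martingale.** We have $\|k^t\|^2\le C\varepsilon^{2-\alpha}$. Apply Lemma 2.1 on each interval of the net, and then Fubini's theorem and (6.3):
$$\mathbb E_a\int_a^TY_t^2\,dt\le C(\bar a-a)Y_a^2+C\,\mathbb E_a\int_a^T(\bar t-t)\|\zeta_t\|^2dt\le\frac Cn\Upsilon_a^2 .$$
So the increment of the martingale over $[a,T]$ has conditional second moment at most $C\varepsilon^{2-\alpha}n^{-1}\Phi_a^2\le C\varepsilon^2\Phi_a^2$.

**Step 4: the compensator.** In every case,
$$|b_t|\le Cn\varepsilon s^{-\mu}.$$
For $\alpha<1$, this holds because $b_t$ is bounded and $n\varepsilon=1$. For $\alpha>1$, we have $|b_t|\le C(1+(\varepsilon s^\mu)^{1-\alpha})$ and $\varepsilon^{-\alpha}=n$. For $\alpha=1$, (2.1) and (2.2) give
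$$|b_t|\le CB(1/(\varepsilon s^\mu))\le CB(n)(1+|\log s|).$$

Put $\bar b_t=\int_t^{\bar t}b_v\,dv$. Since $\int_t^{\bar t}(T-v)^{-\mu}dv\le2(\bar t-t)s^{-\mu}$, we get $|\bar b_t|\le C\varepsilon s^\mu$. Integration by parts on each interval of the net gives
$$\int_a^TY_tb_t\,dt=Y_a\bar b_a+\int_a^T\bar b_t\,dI^*_t(\zeta).$$
The boundary term at $T$ vanishes by (6.2). By Lemma 2.1 and (6.3), the conditional second moment of the right-hand side is at most $C\varepsilon^2\Phi_a^2$.

Items 1 and 2 now follow from Lemma 6.1.

**Step 5: the lower bound.** Under the assumptions of item 3, Lemma 4.2 shows that $G$ does not vanish identically. So there are $c,K>0$ and $t_1<T$ with the following property. With positive probability, $\tilde\vartheta$ has a jump of modulus greater than $4c$ at a time $\varrho<t_1$ with $\sup_{v\le\varrho}|X_v|<K$.

Almost surely, $\varrho$ is not a knot of $\tau$. Then $|\tilde\vartheta-\xi|>c$ on an interval just before or just after $\varrho$. Hence, for every net, the predictable set
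$$\Big\{t<t_1,\ \ \sup_{v<t}|X_v|<K,\ \ |\tilde\vartheta_{t-}-\xi_t|>c\Big\}$$
has positive $\mathbb P\otimes dt$-measure.

Let $r=\min\{1,\ r_0,\ \frac\varepsilon2\min(1,T-t_1)^{1/2}\}$. By (L$_\alpha$), with positive probability $X$ has a jump of modulus in $(r/2,r)$ inside this set. That jump is not corrected, and $\Phi\le C$ when it occurs. Lemma 6.1(2) gives
$$\|E(\tau,\varepsilon,\mu)\|_{\mathrm{BMO}^\Phi_2}\ge c'\min\{1,\varepsilon\},$$
with $c'$ independent of $\tau$, $\varepsilon$ and $\mu$.

By (L$_\alpha$) again, for small $\varepsilon$ the expected number of correction dates is at least $c\varepsilon^{-\alpha}$. If this number is at most $n$, then $\min\{1,\varepsilon\}\ge cn^{-1/\alpha}$. This proves item 3. ∎

## Appendix A. A smoothing estimate

Gradient bounds of order $r^{-1/\alpha}$ for bounded functions are known; see [SSW]. We need a version for $q$-integrable functions, with a second order remainder. The proof uses the classical device of integrating by parts with respect to a single jump.

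**Lemma A.1.** *Let $Y$ be a Lévy process with semigroup $(Q_r)$ and Lévy measure $\ell\ge cx^{-1-\alpha}\mathbf 1_{(0,r_0)}dx$. Let $q>1$, $r\in(0,T]$, and let $h$ be Borel. Put $R=(Q_r|h|^q)^{1/q}$. There is a Borel function $\dot Q_rh$ such that, whenever $R(y)+R(y+x)<\infty$,*
$$|\dot Q_rh(y)|\le Cr^{-1/\alpha}R(y),\qquad |Q_rh(y+x)-Q_rh(y)-x\dot Q_rh(y)|\le Cx^2r^{-2/\alpha}\big(R(y)+R(y+x)\big).\tag{A.1}$$
*If moreover $x>0$ and $\int_0^xR(y+v)\,dv<\infty$, then*
$$Q_rh(y+x)-Q_rh(y)=\int_0^x\dot Q_rh(y+v)\,dv.\tag{A.2}$$
*The constant $C$ does not depend on $r,h,x,y$.*

*Proof.* **Step 1: a smooth jump law.** Let $q'$ be conjugate to $q$, and fix an integer $m\ge\max\{3,2q'\}$. Put $w(v)=((v-\frac12)(1-v))_+$, and let $\pi$ be the probability density proportional to $w^m$.

The function $w$ is $\frac12$-Lipschitz. Also $|\pi'|\le Cw^{m-1}$, $|\pi''|\le Cw^{m-2}$ and $w^{m-2}\le C\pi^{1/q}$. We claim that, for all $v,x\in\mathbb R$,
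$$|\pi'(v)|\le C\pi(v)^{1/q},\qquad|\pi(v-x)-\pi(v)+x\pi'(v)|\le Cx^2\big(\pi(v)^{1/q}+\pi(v-x)^{1/q}\big).\tag{A.3}$$
The first bound is immediate. If $|x|\le w(v)$, then $w\le2w(v)$ between $v-x$ and $v$, and Taylor's formula gives the second. If $|x|>w(v)$, then $w(v-x)\le2|x|$, and each of the three terms satisfies the bound separately.

For $d>0$ put
$$\Pi_dh(y)=\int h(y+dv)\,\pi(v)\,dv,\qquad\dot\Pi_dh(y)=-d^{-1}\int h(y+dv)\,\pi'(v)\,dv .$$
Here $dv$ inside the argument of $h$ is the product of $d$ and $v$. A shift of $y$ by $x$ replaces $\pi(v)$ by $\pi(v-x/d)$. By (A.3) and Hölder's inequality on an interval of length $\frac12$, the estimates (A.1) hold for $\Pi_d$ and $\dot\Pi_d$, with $d$ in place of $r^{1/\alpha}$.

**Step 2: extracting one jump.** Let $d_j=2^{-j}r_0$ for $j\ge0$, and let $\pi_j$ be the image of $\pi$ under multiplication by $d_j$. Then $\ell\ge c_1\sum_jd_j^{-\alpha}\pi_j$ for some $c_1>0$.

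Realize the jumps of $Y$ as a superposition of independent Poisson measures with Lévy measures $c_1d_j^{-\alpha}\pi_j$, and an independent remainder. Let $\mathbf j$ be the least index whose component has a jump in $[0,r]$, and put $\mathbf d=d_{\mathbf j}$. Separating the first jump of that component, we can write
$$Y_r=\mathbf d\,Z+Y',$$
where $Z$ has density $\pi$ and is independent of $(\mathbf d,Y')$. Since $\mathbb P(\mathbf j>j)\le\exp(-c_1rd_j^{-\alpha})$, we have $\mathbb E\,\mathbf d^{-p}\le C_pr^{-p/\alpha}$ for every $p>0$.

Now $Q_rh(y)=\mathbb E\,\Pi_{\mathbf d}h(y+Y')$. Define $\dot Q_rh(y)=\mathbb E\,\dot\Pi_{\mathbf d}h(y+Y')$ where $R(y)<\infty$, and set it to $0$ elsewhere. Step 1 and Hölder's inequality with exponents $q'$ and $q$ give (A.1).

The same estimate bounds the absolute double integral behind the right-hand side of (A.2) by $Cr^{-1/\alpha}\int_0^xR(y+v)\,dv$. So (A.2) follows from Fubini's theorem. ∎
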